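\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\angles}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of scattering for semi-relativistic equations]{A short proof of small data scattering for the semi-relativistic Hartree equation with Yukawa potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Herr and Tesfahun on the equation
\[
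-i\partial_t u+\sqrt{m^2-\Delta}\,u=\Big(\frac{e^{-\mu_0|x|}}{|x|}\ast|u|^2\Big)u\quad\text{in }\R^{1+3},\qquad \mu_0>0.
\]
Small data in $H^s(\R^3)$ lead to global solutions which scatter, provided that $m>0$ and $s>\frac12$, or that $m\ge0$, $s>0$ and the data are radial. We show that in both cases the nonlinearity belongs to $L^1_tH^s_x$. The radial case rests on Plancherel's theorem in time, and the non-radial case on the classical Klein--Gordon decay estimate in two and three dimensions. No $U^p$ and $V^p$ spaces, frequency cubes or bilinear $L^2$ estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{BS}
\begin{split}
-i\partial_t u+\sqrt{m^2-\Delta}\,u&=(V\ast|u|^2)u\quad\text{in }\R^{1+3},\\
u(0,\cdot)&=f\in H^s(\R^3),
\end{split}
\end{equation}
with mass $m\ge0$ and interaction potential
\begin{equation}\label{P}
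V(x)=\frac{e^{-\mu_0|x|}}{|x|}.
\end{equation}
One speaks of a Yukawa potential when $\mu_0>0$, and of the Coulomb potential when $\mu_0=0$. Up to the sign of the nonlinearity, which plays no role here, \eqref{BS} is the mean field equation for boson stars \cite{ES07}. It conserves the $L^2$ norm and an energy at the level of $H^{1/2}$. For $m=\mu_0=0$ it has a scaling symmetry which preserves the $L^2$ norm.

Lenzmann \cite{L07} proved local well-posedness for $s\ge\frac12$. Herr and Lenzmann \cite{HL14} lowered this to $s>\frac14$, and to $s>0$ for radial data. Scattering for the potentials $|x|^{-\gamma}$ was studied in \cite{CO06,COSS09}. For the Coulomb potential and $m>0$, small solutions require a logarithmic phase correction \cite{P14}. For the Yukawa potential, Herr and Tesfahun \cite{HT15} obtained the following result, and our purpose is to give a simpler proof of it.

\begin{theorem}[Main Theorem]\label{MainThm}
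Let $\mu_0>0$, and consider \eqref{BS} in either of the settings
\begin{enumerate}[(a)]
\item $m\ge0$, $s>0$, with radial data;
\item $m>0$, $s>\frac12$, with arbitrary data.
\end{enumerate}
There is $\delta>0$ such that each datum with $\norm{f}_{H^s}<\delta$ has a global solution $u\in C(\R,H^s(\R^3))$, which is radial if $f$ is. This is the only solution in the subspace $X^s_{\mathrm{rad}}$ in case (a), and in the subspace $X^s$ in case (b); see Definition \ref{DefX}. The map $f\mapsto u$ is Lipschitz from $H^s$ to $L^\infty_tH^s_x$, and there are $f_\pm\in H^s$ with
\[
\lim_{t\to\pm\infty}\norm{u(t)-e^{-it\sqrt{m^2-\Delta}}f_\pm}_{H^s}=0 .
\]
\end{theorem}

The proof in \cite{HT15} is set in $U^p$ and $V^p$ spaces. It bounds a quadrilinear form, case by case in the frequencies of the four factors, by means of endpoint Strichartz estimates, Strichartz estimates on frequency cubes, a bilinear $L^2_{t,x}$ estimate for radial waves, and logarithmic interpolation. The $U^p$--$V^p$ framework is also used by Yang \cite{Y19}, who reaches $s>\frac14$ for data with one angular derivative. Recently, Cho \cite{C26} treated the Dirac equation with Yukawa interaction on perturbations of Minkowski space, for $s$ above a threshold which tends to $\frac12$ as the decay rate of the perturbation grows. His nonlinear estimates are in space-time norms, built from frequency cubes.

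We use only the size of the dyadic pieces $V_\mu$ of $V$. If $w_\mu$ is a positive majorant of $V_\mu$, then the Cauchy--Schwarz inequality reduces the control of $V_\mu\ast(u\bar v)$ to a \emph{linear} estimate, namely a bound for $w_\mu\ast|u|^2$ in $L^1_tL^\infty_x$. Such a bound comes from the fact that the integral of $w_\mu$ over a two-dimensional surface is $O(\mu^{-1})$. For radial waves we integrate over spheres, and the supremum in $x$ disappears. For general waves we integrate over the planes transversal to the largest component of the frequency. On these planes the flow is a two-dimensional Klein--Gordon flow with a large mass. The nonlinear estimate is then a single geometric series. Apart from basic Fourier analysis, the only result we quote is the classical decay estimate in Lemma \ref{Disp}.

Several ingredients have a history. Estimating the Hartree potential in $L^1_tL^\infty_x$ is the approach of Cho and Ozawa \cite{CO06}, and it also occurs for some of the frequency interactions in \cite{HT15,Y19}. The dyadic splitting of $V$ is as in \cite{HL14,HT15,Y19}. Our radial argument is closest to that of Cho, Ozawa, Sasaki and Shim \cite{COSS09}, who combine convolution bounds for radial functions with weighted $L^2$ estimates. The use of Plancherel's theorem in time is the standard route to Kato smoothing, cf.\ \cite{KY89}. Strichartz estimates with different exponents in different variables, obtained by freezing a frequency, appear in \cite{TV12,HV18,KLS22}. The interpolation between the decay rates $|t|^{-1}$ and $|t|^{-3/2}$ is taken from the localized Strichartz estimate of \cite{HT15}. What we add is the observation that one linear estimate for $w_\mu\ast|u|^2$, proved in these two ways, gives all of Theorem \ref{MainThm}.

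\begin{remark}
As in \cite{HT15}, case (b) carries over to the Dirac equation
\[
(-i\partial_t+\boldsymbol\alpha\cdot D+m\beta)\psi=c\,(V\ast|\psi|^2)\psi,\qquad c\in\mathbb C .
\]
Its free group is $e^{-it\sqrt{m^2-\Delta}}\Pi_++e^{it\sqrt{m^2-\Delta}}\Pi_-$, where the Fourier multipliers $\Pi_\pm$ are complementary orthogonal projections. So it satisfies Corollary \ref{NonRad}. The remaining steps use only that the group consists of unitary Fourier multipliers.
\end{remark}

Section \ref{SecNot} introduces the notation and the function spaces, and Section \ref{SecLin} contains the linear estimates. In Section \ref{SecMain} we deduce Theorem \ref{MainThm} from a trilinear estimate, which is proved in Sections \ref{SecProp} and \ref{SecLem}.

\section{Notation, function spaces and their properties}\label{SecNot}

\subsection{Notation}
We write $\angles{\xi}_m=\sqrt{m^2+|\xi|^2}$, $\angles{\xi}=\angles{\xi}_1$ and $S_m(t)=e^{-it\angles{D}_m}$. The Fourier transform is $\widehat f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and points of $\R^3$ are written $x=(x',x_3)$. The letters $\mu,\lambda$ range over $\{1,2,4,\dots\}$. Implicit constants may depend on $m$, $\mu_0$ and the exponents, but not on $\mu$ or $\lambda$.

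Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Recall that $\widehat V(\xi)=4\pi(\mu_0^2+|\xi|^2)^{-1}$, and define
\[
\widehat{V_1}(\xi)=\chi(|\xi|)\widehat V(\xi),\qquad
\widehat{V_\mu}(\xi)=\big(\chi(|\xi|/\mu)-\chi(2|\xi|/\mu)\big)\widehat V(\xi)\quad(\mu\ge2).
\]
Then $V=\sum_\mu V_\mu$ in $L^2(\R^3)$. As $\mu_0>0$, the functions $\mu^2\widehat{V_\mu}(\mu\,\cdot)$ form a bounded subset of $C_0^\infty(\R^3)$. Therefore
\begin{equation}\label{w}
|V_\mu(x)|\lesssim w_\mu(x):=\mu\angles{\mu x}^{-4}.
\end{equation}

\subsection{The spaces $X^s$ and $Z_\mu$}

\begin{definition}\label{DefX}
The space $X^s$ consists of the functions
\begin{equation}\label{Duh}
u(t)=S_m(t)f+i\int_0^tS_m(t-t')F(t')\,dt',\qquad f\in H^s,\quad F\in L^1(\R,H^s),
\end{equation}
with the norm $\norm{u}_{X^s}=\norm{f}_{H^s}+\norm{F}_{L^1_tH^s_x}$. We denote by $X^s_{\mathrm{rad}}$ the closed subspace of spatially radial functions.
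\end{definition}

Since $f=u(0)$ and $F=(-i\partial_t+\angles{D}_m)u$, the space $X^s$ is a copy of the Banach space $H^s\times L^1_tH^s_x$. Clearly $X^s\subset C(\R,H^s)$ and $\norm{u}_{L^\infty_tH^s_x}\le\norm{u}_{X^s}$.

\begin{definition}
For $u\in C(\R,L^2)$ let $\norm{u}_{Z_\mu}=\big\|w_\mu\ast|u|^2\big\|_{L^1_tL^\infty_x}^{1/2}$.
\end{definition}

Thus $\norm{u}_{Z_\mu}$ is the $L^2_t$ norm of $p_\mu(u(t))$, where
\[
p_\mu(g)=\sup_{x\in\R^3}\norm{w_\mu(x-\cdot)^{1/2}g}_{L^2}
\]
is a continuous norm on $L^2(\R^3)$. In particular, Minkowski's inequality and Fatou's lemma apply to $Z_\mu$. By \eqref{w} and the Cauchy--Schwarz inequality, first in space and then in time,
\begin{equation}\label{CS}
\norm{V_\mu\ast(u\bar v)}_{L^1_tL^\infty_x}\lesssim\norm{u}_{Z_\mu}\norm{v}_{Z_\mu}.
\end{equation}

\begin{lemma}[Transfer principle]\label{Transfer}
Let $\sigma\ge0$. If $\norm{S_m(t)f}_{Z_\mu}\le A\norm{f}_{H^\sigma}$ for all $f\in H^\sigma$, then $\norm{u}_{Z_\mu}\le A\norm{u}_{X^\sigma}$ for all $u\in X^\sigma$. The same is true within the class of radial functions.
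\end{lemma}

\begin{proof}
Take the $L^2_t$ norm of
\[
p_\mu(u(t))\le p_\mu(S_m(t)f)+\int_\R p_\mu\big(S_m(t)S_m(-t')F(t')\big)\,dt'.\qedhere
\]
\end{proof}

\section{Linear estimates}\label{SecLin}

\subsection{Estimates in the radial case}

\begin{lemma}\label{Rad}
Let $m\ge0$ and $0\le\theta\le\frac12$. For radial $f\in H^\theta$,
\[
\norm{S_m(t)f}_{Z_\mu}\lesssim\mu^{-\theta}\norm{f}_{H^\theta}.
\]
\end{lemma}

\begin{proof}
For all $x\in\R^3$ and $r>0$ we have
\begin{equation}\label{sphere}
\int_{|y|=r}w_\mu(x-y)\,dS(y)\lesssim k_\mu(r):=\min(\mu r^2,\mu^{-1}).
\end{equation}
The first bound holds because $w_\mu\le\mu$. For the second, cover the sphere by the six caps $\pm y_j\ge r/\sqrt3$. Each is a graph over a coordinate plane with area factor at most $\sqrt3$, so it contributes at most $\sqrt3\int_{\R^2}\mu\angles{\mu y'}^{-4}dy'\lesssim\mu^{-1}$.

Write $S_m(t)f(x)=u(t,|x|)$ and $\widehat f(\xi)=\phi(|\xi|)$. By density we may take $\phi\in C_0^\infty((0,\infty))$. Polar coordinates and \eqref{sphere} give
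\begin{equation}\label{rad1}
\norm{S_m(t)f}_{Z_\mu}^2\lesssim\int_0^\infty k_\mu(r)\int_\R|u(t,r)|^2\,dt\,dr .
\end{equation}
In the Fourier inversion formula
\[
u(t,r)=\frac1{2\pi^2}\int_0^\infty e^{-it\angles{\rho}_m}\frac{\sin(r\rho)}{r}\,\phi(\rho)\rho\,d\rho
\]
we substitute $\tau=\angles{\rho}_m$. Plancherel's theorem in $t$ then yields
\begin{equation}\label{rad2}
\int_\R|u(t,r)|^2\,dt=C\int_0^\infty\frac{\sin^2(r\rho)}{r^2}\,\frac{\angles{\rho}_m}{\rho}\,|\phi(\rho)|^2\rho^2\,d\rho .
\end{equation}
Using either $\sin^2\le1$ or $k_\mu\le\mu^{-1}$, we see that $\int_0^\infty k_\mu(r)r^{-2}\sin^2(r\rho)\,dr\lesssim\min(1,\rho/\mu)$. Treating $\rho\le1$ and $\rho\ge1$ separately, we also have
\[
\frac{\angles{\rho}_m}{\rho}\min\Big(1,\frac\rho\mu\Big)\lesssim\min\Big(1,\frac{\angles{\rho}}{\mu}\Big)\le\Big(\frac{\angles{\rho}}{\mu}\Big)^{2\theta}.
\]
It remains to insert \eqref{rad2} into \eqref{rad1}.
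\end{proof}

\subsection{Estimates in the non-radial case}
We recall the classical decay estimate for the Klein--Gordon equation, keeping track of the mass.

\begin{lemma}\label{Disp}
Let $d\in\{2,3\}$ and $0<M\le R$. If $g\in L^1(\R^d)$ and $\widehat g$ is supported in $\{|\xi|\le R\}$, then, with an absolute constant $C$,
\[
\norm{e^{-it\angles{D}_M}g}_{L^\infty(\R^d)}\le C\min\big(R^d,\;M^{-1}R^{1+\frac d2}|t|^{-\frac d2}\big)\norm{g}_{L^1(\R^d)}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Fourier inversion. For the inhomogeneous Littlewood--Paley projections $P_\lambda$ one has
\[
\norm{e^{-it\angles{D}}P_\lambda g}_{L^\infty}\lesssim\lambda^{1+\frac d2}|t|^{-\frac d2}\norm{g}_{L^1};
\]
see for instance \cite[Theorem 1(a),(c)]{GPW08}. Summation over $\lambda\le2R$ gives the second bound for $M=1$. The general case follows by the scaling $(t,x)\mapsto(Mt,Mx)$.
\end{proof}

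Let $I_1=[0,1]$, and $I_\lambda=(\lambda/2,\lambda]$ for $\lambda\ge2$. Up to null sets, $\R^3$ is the disjoint union of the sets
\[
E_{\lambda,j}=\big\{\xi:\ |\xi_j|=\max_i|\xi_i|\in I_\lambda\big\},\qquad j=1,2,3 .
\]

\begin{lemma}\label{Aniso}
Let $m>0$, $0<\varepsilon<1$ and $q=2/(1-\varepsilon)$. If $f\in L^2$ and $\widehat f$ vanishes outside $E_{\lambda,3}$, then
\[
\norm{S_m(t)f}_{L^2_tL^\infty_{x'}L^q_{x_3}}\lesssim\lambda^{\frac12+\varepsilon}\norm{f}_{L^2}.
\]
\end{lemma}

\begin{proof}
Put $\psi_1=\chi$ and $\psi_\lambda(\xi_3)=\chi(\xi_3/\lambda)-\chi(4\xi_3/\lambda)$ for $\lambda\ge2$, and let
\[
a(\xi)=\chi(\xi_1/\lambda)\chi(\xi_2/\lambda)\psi_\lambda(\xi_3),\qquad K_t=S_m(t)\mathcal F^{-1}(a^2).
\]
Then $a(D)f=f$. On the support of $a$ we have $|\xi|\le4\lambda$ and $\angles{\xi_3}_m\sim\lambda$. By scaling, $\norm{\mathcal F^{-1}(a^2)}_{L^1}\lesssim1$. Hence Lemma \ref{Disp}, with $d=3$, $M=m$ and $R=(4+m)\lambda$, gives
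\begin{equation}\label{K3}
|K_t(x)|\lesssim\lambda^4\angles{\lambda t}^{-3/2}.
\end{equation}
Next, fix $\xi_3$ in the support of $\psi_\lambda$ and set $M=\angles{\xi_3}_m\sim\lambda$. Since $\angles{\xi}_m=\angles{\xi'}_M$, the Fourier transform of $K_t$ in $x_3$ is
\[
\mathcal F_{x_3}K_t(\cdot,\xi_3)=\psi_\lambda(\xi_3)^2\,e^{-it\angles{D'}_M}g,\qquad \widehat g(\xi')=\chi(\xi_1/\lambda)^2\chi(\xi_2/\lambda)^2 .
\]
Here $\norm{g}_{L^1(\R^2)}\lesssim1$. Lemma \ref{Disp}, now with $d=2$ and the same $R$, gives
\begin{equation}\label{K2}
|\mathcal F_{x_3}K_t(x',\xi_3)|\lesssim\lambda^2\angles{\lambda t}^{-1}.
\end{equation}

For fixed $t$ and $x'$, consider convolution with $K_t(x',\cdot)$ on $\R$. Its $L^1\to L^\infty$ norm is bounded by \eqref{K3}, and its $L^2\to L^2$ norm by \eqref{K2}. By the Riesz--Thorin theorem, its $L^{q'}\to L^q$ norm is at most a constant times
\[
h(t)=\lambda^{2+2\varepsilon}\angles{\lambda t}^{-1-\varepsilon/2},\qquad\text{where }\norm{h}_{L^1(\R)}\lesssim\lambda^{1+2\varepsilon}.
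\]
By Minkowski's inequality in $x'$, convolution with $K_t$ on $\R^3$ therefore maps $L^1_{x'}L^{q'}_{x_3}$ to $L^\infty_{x'}L^q_{x_3}$ with norm $O(h(t))$. For $G\in C_0^\infty(\R^{1+3})$, the inequalities of H\"older and Young now give
\begin{align*}
\Big\|\int_\R a(D)S_m(-t)G(t)\,dt\Big\|_{L^2}^2
&=\iint\big(K_{t-t'}\ast G(t'),G(t)\big)_{L^2}\,dt'\,dt\\
&\lesssim\lambda^{1+2\varepsilon}\norm{G}_{L^2_tL^1_{x'}L^{q'}_{x_3}}^2 .
\end{align*}
This is the dual form of the claim.
\end{proof}

\begin{corollary}\label{NonRad}
Let $m>0$ and $\sigma>\frac12$. For all $f\in H^\sigma$,
\[
\norm{S_m(t)f}_{Z_\mu}\lesssim\mu^{-1/2}\norm{f}_{H^\sigma}.
\]
\end{corollary}

\begin{proof}
Fix $0<\varepsilon<\min(1,\sigma-\frac12)$ and let $q$ be as above, so that $\frac2q+\varepsilon=1$. By H\"older's inequality and scaling,
\[
\norm{w_\mu\ast|g|^2}_{L^\infty}\le\norm{w_\mu}_{L^1_{x'}L^{1/\varepsilon}_{x_3}}\norm{g}_{L^\infty_{x'}L^q_{x_3}}^2\lesssim\mu^{-1}\norm{g}_{L^\infty_{x'}L^q_{x_3}}^2 .
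\]
Write $f=\sum_{\lambda,j}f_{\lambda,j}$, where $\widehat{f_{\lambda,j}}$ is the restriction of $\widehat f$ to $E_{\lambda,j}$. For $j=3$, Lemma \ref{Aniso} gives
\[
\norm{S_m(t)f_{\lambda,j}}_{Z_\mu}\lesssim\mu^{-1/2}\lambda^{\frac12+\varepsilon-\sigma}\norm{f}_{H^\sigma}.
\]
The same holds for $j=1,2$, because $S_m(t)$ and $w_\mu$ are invariant under permutations of the coordinates. Now sum over $\lambda$ and $j$.
\end{proof}

\section{Proof of the Main Theorem}\label{SecMain}

From here on we assume (a) or (b), and we put $X=X^s_{\mathrm{rad}}$ in case (a) and $X=X^s$ in case (b). Let
\[
N(u_1,u_2,u_3)=\big(V\ast(u_1\bar u_2)\big)u_3,\qquad N(u)=N(u,u,u).
\]
Since $V\in L^2$, this is a well-defined function in $L^1(\R^3)$ whenever the three arguments are in $L^2(\R^3)$. It is radial if they are.

\begin{proposition}\label{KeyProp}
There is $C_0>0$ such that, for all $u_1,u_2,u_3\in X$,
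\[
\norm{N(u_1,u_2,u_3)}_{L^1_tH^s_x}\le C_0\norm{u_1}_X\norm{u_2}_X\norm{u_3}_X .
\]
\end{proposition}

We postpone the proof to Section \ref{SecProp}.

\subsection*{Proof of Theorem \ref{MainThm}}
Choose $\delta$ with $24C_0\delta^2\le1$, and let $\norm{f}_{H^s}<\delta$. For $u\in X$, let $\Phi_f(u)\in X$ be the right-hand side of \eqref{Duh} with $F=N(u)$. The solutions of \eqref{BS} in $X$ are exactly the fixed points of $\Phi_f$. If $u,v$ lie in the closed ball of radius $2\delta$ in $X$, and $g$ is a second datum, then Proposition \ref{KeyProp} gives
\begin{align*}
\norm{\Phi_f(u)}_X&\le\delta+8C_0\delta^3<2\delta,\\
\norm{\Phi_f(u)-\Phi_g(v)}_X&\le\norm{f-g}_{H^s}+12C_0\delta^2\norm{u-v}_X\le\norm{f-g}_{H^s}+\tfrac12\norm{u-v}_X .
\end{align*}
So $\Phi_f$ has exactly one fixed point $u$ in this ball, and $f\mapsto u$ is Lipschitz with constant $2$. If $f$ is radial, then so are the iterates $\Phi_f^n(0)$ and their limit $u$.

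For uniqueness, let $v\in X$ be any solution with datum $f$. For $T\ge0$ define $v_T\in X$ by \eqref{Duh} with $F=\mathbf 1_{[-T,T]}(t)N(v)$, so that $v_T=v$ on $[-T,T]$. The function $y(T)=\norm{v_T}_X$ is continuous, with $y(0)<\delta$ and $y(T)\le\delta+C_0y(T)^3$. Hence it never takes the value $2\delta$. Letting $T\to\infty$, we find that $v$ lies in the ball, so $v=u$.

Finally, $N(u)\in L^1_tH^s_x$, so we may define
\[
f_\pm=f+i\int_0^{\pm\infty}S_m(-t')N(u)(t')\,dt'\in H^s .
\]
Then $\norm{u(t)-S_m(t)f_\pm}_{H^s}\le\big|\int_t^{\pm\infty}\norm{N(u)(t')}_{H^s}\,dt'\big|\to0$ as $t\to\pm\infty$. \qed

\section{Proof of Proposition \ref{KeyProp}}\label{SecProp}

Put $\sigma=\min(s,\frac34)$. We use the following lemma, which is proved in Section \ref{SecLem}.

\begin{lemma}\label{KeyLem}
For all $u,v\in X$,
\[
\norm{V_\mu\ast(u\bar v)}_{L^1_tL^\infty_x}\lesssim\mu^{-s-\sigma/3}\norm{u}_X\norm{v}_X .
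\]
\end{lemma}

If $W\in L^\infty(\R^3)$ has Fourier support in $\{|\xi|\le2\mu\}$, then
\[
\norm{Wg}_{H^s}\lesssim\mu^s\norm{W}_{L^\infty}\norm{g}_{H^s}.
\]
For integer $s\ge0$ this is the Leibniz rule together with Bernstein's inequality $\norm{\partial^\alpha W}_{L^\infty}\lesssim\mu^{|\alpha|}\norm{W}_{L^\infty}$. The other values of $s$ follow by interpolation of the operator $g\mapsto Wg$.

Since $V=\sum_\mu V_\mu$ in $L^2$, we have $N(u_1,u_2,u_3)=\sum_\mu(V_\mu\ast(u_1\bar u_2))u_3$ in $L^1(\R^3)$ for each $t$. Each term is continuous in $t$ with values in $H^s$, and by Lemma \ref{KeyLem},
\begin{align*}
\norm{N(u_1,u_2,u_3)}_{L^1_tH^s_x}
&\lesssim\sum_\mu\mu^s\norm{V_\mu\ast(u_1\bar u_2)}_{L^1_tL^\infty_x}\norm{u_3}_{L^\infty_tH^s_x}\\
&\lesssim\sum_\mu\mu^{-\sigma/3}\,\norm{u_1}_X\norm{u_2}_X\norm{u_3}_X .
\end{align*}
The series converges because $\sigma>0$. \qed

\section{Proof of Lemma \ref{KeyLem}}\label{SecLem}

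Note that $2\sigma/3\le\frac12$. In case (a) we apply Lemma \ref{Rad} with $\theta=2\sigma/3$. In case (b) we have $\sigma>\frac12$ and apply Corollary \ref{NonRad}. Either way, Lemma \ref{Transfer} gives $\norm{u}_{Z_\mu}\lesssim\mu^{-2\sigma/3}\norm{u}_{X^\sigma}$ for $u\in X$. By \eqref{CS},
\begin{equation}\label{bil}
\norm{V_\mu\ast(u\bar v)}_{L^1_tL^\infty_x}\lesssim\mu^{-4\sigma/3}\norm{u}_{X^\sigma}\norm{v}_{X^\sigma},\qquad u,v\in X .
\end{equation}
This proves the lemma for $\mu=1$.

For $\mu\ge2$, write $u=u^{\mathrm{lo}}+u^{\mathrm{hi}}$, where $u^{\mathrm{lo}}$ is the sharp Fourier restriction of $u$ to $\{|\xi|\le\mu/8\}$, and split $v$ in the same way. These pieces belong to $X$, and
\[
\norm{u^{\mathrm{lo}}}_{X^\sigma}\le\norm{u}_X,\qquad\norm{u^{\mathrm{hi}}}_{X^\sigma}\lesssim\mu^{\sigma-s}\norm{u}_X .
\]
The product $u^{\mathrm{lo}}\overline{v^{\mathrm{lo}}}$ has Fourier support in $\{|\xi|\le\mu/4\}$, where $\widehat{V_\mu}$ vanishes. Hence
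\[
V_\mu\ast(u\bar v)=V_\mu\ast(u^{\mathrm{hi}}\bar v)+V_\mu\ast\big(u^{\mathrm{lo}}\overline{v^{\mathrm{hi}}}\big).
\]
By \eqref{bil}, the $L^1_tL^\infty_x$ norm of each term is at most a constant times
\[
\mu^{-4\sigma/3}\mu^{\sigma-s}\norm{u}_X\norm{v}_X=\mu^{-s-\sigma/3}\norm{u}_X\norm{v}_X ,
\]
as required. \qed

\end{document}
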